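\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title[Hybrid bounds for half-integral weight cusp forms]{Hybrid bounds for Fourier coefficients of half-integral weight cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the sum of the squared absolute values of the normalized $n$-th Fourier coefficients over an orthonormal basis of half-integral weight cusp forms of level $N$. For trivial nebentypus and $(n,N)=1$ the bound is $\min\{n^{1/3},1+(n/N^2)^{5/12}\}(nN)^\eps$. This saves a power over both the Weyl bound and the Petersson formula when $n^{1/10+\delta}<N<n^{1/2-\delta}$. The general result covers every index, level and nebentypus and improves a theorem of Waibel. We apply it to the forms $x^2+y^2+6Pz^2$.
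\end{abstract}

\maketitle

\section{Introduction}

The representation numbers of a positive definite integral quadratic form in an odd number $k\ge3$ of variables are the coefficients of a theta series of weight $k/2$. Siegel's formula evaluates the Eisenstein part of this series, and what remains is a cusp form. If the quadratic form varies, one therefore needs bounds for coefficients of cusp forms that are strong in the index and in the level at once.

Fix $k$, let $4\mid N$, and let $\chi$ be an even character modulo $N$ of conductor $c_\chi$. We equip $S_{k/2}(N,\chi)$ with the inner product
\[
\langle f,g\rangle_N=\int_{\Gamma_0(N)\backslash\Ha}f(z)\overline{g(z)}\,y^{k/2}\,\frac{dx\,dy}{y^2}.
\]
For $k\ge5$ put $\cS(N,\chi)=S_{k/2}(N,\chi)$. For $k=3$ let $\cS(N,\chi)$ be the subspace orthogonal to the unary theta series. If $\varphi_j=\sum_{n\ge1}a_j(n)e(nz)$ runs through an orthonormal basis of $\cS(N,\chi)$, set
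\[
\Delta(n;N,\chi)=n^{1-k/2}\sum_j|a_j(n)|^2 .
\]
For fixed $N$ and squarefree $n$, Iwaniec \cite{Iw1} and Duke \cite{Du} proved $\Delta\ll n^{3/7+\eps}$. Building on work of Blomer \cite{Bl}, Waibel \cite[Theorem 1]{Wai} obtained a uniform version. If $\chi$ is quadratic and $n=tv^2w^2$ with $t$ squarefree, $v\mid N^\infty$ and $(w,N)=1$, then
\begin{equation}\label{eq:waibel}
\Delta(n;N,\chi)\ll\left(\frac{t^{3/7}v^{6/7}}{N^{2/7}(n,N)^{1/7}}+\frac{t^{3/8}v^{3/4}}{N^{1/8}(n,N)^{1/4}}+\frac{v(n,N)}{N}+1\right)(nN)^\eps .
\end{equation}
For other characters his third term carries a power of $c_\chi$.

Smaller exponents of $n$ come from Waldspurger's formula. Blomer and Harcos \cite{BH} reached $3/8$ at the cost of a power of $N$; see also Mao's appendix to \cite{BHM}. The cubic moment of Conrey and Iwaniec \cite{CI} and its extensions \cite{PY1,PY2,Ne,GHLN} lead to the Weyl exponent $1/3$. For Kohnen newforms with $N/4$ odd and squarefree, and for fundamental discriminants, the moment of Petrow and Young \cite{PY1} and H\"older's inequality give this exponent with no loss in $N$. Together with the Petersson formula and Weil's bound, this makes
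\begin{equation}\label{eq:benchmark}
\min\{n^{1/3},\ 1+n^{1/2}/N\}\,(nN)^\eps
\end{equation}
the best earlier estimate known to us, even in that favorable case.

This paper has two aims: to extend \eqref{eq:benchmark} to all $n$, $N$ and $\chi$, and to improve it by a power. We write $\chi_d=\leg d\cdot$ and denote the squarefree kernel by $\rad$. Implied constants depend only on $k$ and $\eps$.

\begin{thm}\label{main}
Let $k\ge3$ be odd and let $n\ge1$, $4\mid N$ and $\chi$ be arbitrary. Let $\cc$ be the conductor of $\chi\chi_{4n}$, and put
\[
q=\rad\gcd\Big(\cc,\frac{n}{(n,N)}\Big),\qquad M=\frac{N}{(n,N)},\qquad D=\frac{(\cc,M)^2}{(\cc^2,M)}.
\]
Then
\[
\sum_j|a_j(n)|^2\ll n^{k/2-1}\min\left\{q^{1/3},\ 1+\Big(\frac{q}{M^2}\Big)^{5/12}D^{1/6},\ 1+\frac{q^{1/2}}{M}\right\}(nN)^\eps .
\]
\end{thm}

We have $q\le tv^2/(n,N)$ and $D\le M$. The middle entry is thus at most
\[
1+\big(tv^2/(n,N)\big)^{5/12}M^{-2/3},
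\]
while the first term of \eqref{eq:waibel} equals $(tv^2/(n,N))^{3/7}M^{-2/7}$. So this entry alone improves \eqref{eq:waibel} in both exponents, for every character. Moreover $q\mid 2tc_\chi$, so the bound no longer grows with a power of $v$.

If $\chi$ is trivial and $n$ is squarefree and prime to $N$, then $q=n$, $M=N$ and $D\le4$. The middle entry then beats \eqref{eq:benchmark} for $n^{1/10+\delta}<N<n^{1/2-\delta}$, and for $N\ge n^{1/2}$ the bound \eqref{eq:benchmark} is already $(nN)^\eps$. At $N=n^{1/6}$, for example, $n^{1/3}$ is replaced by $n^{5/18}$. For arbitrary $\chi$ the range of improvement contains $n^{1/8+\delta}<N<n^{1/4-\delta}$.

For fixed $N$ we do not go below the exponent $1/3$. Nor do we obtain the natural hybrid Weyl bound $1+(q/M^2)^{1/3}$, which would contain all three entries, or the conjectured bound $\Delta\ll(nN)^\eps$.

The proof first removes the common factors of $n$ and $N$ without loss. The first entry then follows from Qiu's form \cite{Qi} of Waldspurger's formula and a cubic moment estimate of Ganguly, Humphries, Lin and Nunes \cite{GHLN}. The other two entries use neither of these results. For the middle one we average over the level and apply the Cauchy--Schwarz inequality, as Iwaniec \cite{Iw1} does. This produces Kloosterman fractions with numerator $4n(p_1-p_2)$. The new step is to treat the factor $p_1-p_2$ as a Hecke operator acting on a Poincar\'e series, whose norm is then bounded by Weil's estimate. Blomer and Mili\'cevi\'c \cite{BMi} avoid the Ramanujan conjecture in a similar way, and Grimmelt and Merikoski \cite{GM} use related $L^2$-arguments on $\SL_2(\R)$.

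Waibel applied \eqref{eq:waibel} to a ternary form that occurs in Golubeva's work \cite{Go} on Waring's problem. For this form Theorem \ref{main} gives the following.

\begin{thm}\label{ternary}
Let $P\ge5$ be prime, and let $n=tv^2$ be prime to $6P$, with $t$ squarefree. If $n$ is sufficiently large in terms of $\eps>0$ and
\[
P^{1+\eps}\le\min\big\{n^{1/3},\ \max(n^{1/9}v^{4/9},\,n^{1/10}v)\big\},
\]
then $n=x^2+y^2+6Pz^2$ has a solution in positive integers.
\end{thm}

For squarefree $n$ the condition is $n\ge P^{9+\eps}$. The corresponding exponents in \cite{Go} and \cite[Theorem 2]{Wai} are $21$ and $17$.

\section{Shimura's lift and Waldspurger's formula}

For $\gamma=\mat abcd\in\Gamma_0(4)$ we write, with the conventions of \cite{Sh},
\[
(f|\gamma)(z)=\epsilon_d^{k}\leg cd(cz+d)^{-k/2}f(\gamma z).
\]
Put $\mathsf n(x)=\mat1x01$. We identify characters that are induced by the same primitive character. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the Petersson product divided by the volume, which does not depend on the congruence subgroup used.

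The span of the unary theta series of weight $3/2$ of all levels is stable under the slash action of rational matrices of positive determinant. Hence all operations below preserve orthogonality to these series. Since $\Delta(n;N,\chi)$ is the maximum of $n^{1-k/2}|a_f(n)|^2$ on the unit ball of $\cS(N,\chi)$, we have
\begin{equation}\label{eq:raise}
\Delta(n;N,\chi)\le[\Gamma_0(N):\Gamma_0(Q)]\,\Delta(n;Q,\chi)\qquad(N\mid Q).
\end{equation}

For squarefree $t$ let $\omega_t=\chi\chi_{\pm4t}$, where $\pm1=(-1)^{(k-1)/2}$. If $f=\sum a(n)e(nz)$ lies in $\cS(N,\chi)$, the identity
\[
\sum_{m}C_t(m)m^{-s}=\sum_{(m,tN)=1}\omega_t(m)m^{(k-3)/2-s}\sum_{m}a(tm^2)m^{-s}
\]
defines the Shimura lift $F_t=\sum C_t(m)e(mz)\in S_{k-1}(N/2,\chi^2)$; see \cite{Sh,Ci}. The space $\cS(N,\chi)$ has an orthonormal basis of eigenforms of the operators $T(p^2)$, $p\nmid N$. Their lifts are eigenforms of the $T_p$ with the same eigenvalues. For such $f$, Deligne's theorem and \cite[Corollary 1.8]{Sh} give
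\begin{equation}\label{eq:deligne}
|a(tv^2w^2)|\le\tau(w)^2w^{k/2-1}|a(tv^2)|\qquad(v\mid N^\infty,\ (w,N)=1).
\end{equation}
The next lemma deals with primes dividing the level. It will be iterated, so it matters that no constant is lost.

\begin{lemma}\label{Up}
Let $p$ be a prime with $4p\mid N$, and put $\chi'=\chi\chi_{4p}$. For every $n$ there is $N'\in\{N,N/p\}$ with $c_{\chi'}\mid N'$ and
\[
\Delta(pn;N,\chi)\le\Delta(n;N',\chi').
\]
\end{lemma}

\begin{proof}
For $f\in\cS(N,\chi)$ put $h(z)=p^{-k/4}f(z/p)$ and $g=p^{-1}\sum_{j\bmod p}h|\mathsf n(j)$. Then $h|\gamma=\chi'(d)h$ on the group $\Gamma'=\{\gamma\in\Gamma_0(N/p):p\mid b\}$, and $g\in\cS(N,\chi')$ by \cite[Proposition 1.5]{Sh}. Also $\|g\|^2=(g,h)\le\|h\|^2=\|f\|^2$ and
\begin{equation}\label{eq:fg}
(pn)^{1-k/2}|a_f(pn)|^2=p\,n^{1-k/2}|a_g(n)|^2 .
\end{equation}

Suppose first that $p^2\mid N$. Then the $\mathsf n(j)$ represent $\Gamma'\backslash\Gamma_0(N/p)$. If $c_{\chi'}\mid N/p$, it follows that $g\in\cS(N/p,\chi')$ and $\langle g,g\rangle_{N/p}\le\langle f,f\rangle_N/p$, so $N'=N/p$ works. Otherwise consider $\gamma=\mat10{N/p}1$. It fixes $h$. Since $\mathsf n(j)\gamma\mathsf n(-j)\in\Gamma'$, it multiplies $h|\mathsf n(j)$ by $\chi'(1-jN/p)$, which is not $1$ for $p\nmid j$. These translates are therefore orthogonal to $h$. Hence $\|g\|^2=\|f\|^2/p$, and $N'=N$ works.

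Now let $p\,\|\,N$. Write $\chi'=\chi_1\chi_2$ with $\chi_1$ modulo $p$ and $\chi_2$ modulo $N/p$. The slash action of $\Gamma_0(N/p)$, twisted by $\overline{\chi_2}(d)$, induces a unitary action of $\SL_2(\mathbb F_p)$ on the span of the translates of $h$. Lower triangular matrices multiply $h$ by $\chi_1(d)$. With $\mathsf w=\mat01{-1}0$ we have
\[
\mathsf n(j)=\mat10{1/j}1\mat j00{1/j}\mathsf w\mat10{1/j}1\qquad(j\ne0),
\]
and therefore
\begin{equation}\label{eq:angle}
p\|g\|^2=\|h\|^2+(h|\mathsf w,h)\sum_{j\ne0}\overline{\chi_1}(j).
\end{equation}
If $\chi_1$ is nontrivial, then again $\|g\|^2=\|f\|^2/p$.

If $\chi_1$ is trivial, write $h=h_0+h_1$, where $h_0\in\cS(N/p,\chi')$ is the average of $h$ over $\SL_2(\mathbb F_p)$. Accordingly $g=h_0+g_1$ with $g_1\perp\cS(N/p,\chi')$. As $h_1$ has average zero, the Bruhat decomposition gives $\|h_1\|^2+p(h_1|\mathsf w,h_1)=0$. Thus \eqref{eq:angle}, applied to $h_1$, yields $\|g_1\|=\|h_1\|/p$. Put $\Delta_0=\Delta(n;N/p,\chi')$ and $\Delta_1=\Delta(n;N,\chi')$. The subspace $\cS(N/p,\chi')$ contributes $\Delta_0/(p+1)$ to $\Delta_1$. By \eqref{eq:fg} and the Cauchy--Schwarz inequality,
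\[
\Delta(pn;N,\chi)\le\frac{p\Delta_0}{p+1}+\frac1p\Big(\Delta_1-\frac{\Delta_0}{p+1}\Big)=\Big(1-\frac1p\Big)\Delta_0+\frac{\Delta_1}p\le\max(\Delta_0,\Delta_1).\qedhere
\]
\end{proof}

\begin{lemma}\label{reduce}
In the notation of Theorem \ref{main} there are a divisor $t$ of $q$, a level $N'$ prime to $t$ with $[4,M]\mid N'\mid32N$, and a character $\chi'$ with $c_{\chi'}\mid(4\cc,N')$, such that
\[
\Delta(n;N,\chi)\ll n^\eps\Delta(t;N',\chi').
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{Up} as long as some prime $p$ divides the index and $4p$ divides the level. Then apply \eqref{eq:deligne}. We arrive at an index $4^jt_1$ and a level $N_1$ with no odd prime factor in common, where $t_1$ is squarefree. If this index is odd, we stop.

Otherwise $4\,\|\,N_1$. For an eigenform, $F_{t_1}$ is a linear combination of the forms $F(dz)$, $d\mid N_1$, for a single newform $F$, and $a(4^it_1)=C_{t_1}(2^i)$. Hence $\sum_ia(4^it_1)x^i$ is a polynomial of degree at most $2$ divided by $(1-\alpha x)(1-\beta x)$, where $|\alpha|,|\beta|\le2^{k/2-1}$. Summing over an eigenbasis, we may replace $j$ by some $i\le2$ at the cost of a factor $O((j+1)^2)$. We then pass to level $32N_1$ by \eqref{eq:raise} and make the index odd by at most five applications of Lemma \ref{Up}.

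Call the resulting triple $(t,N',\chi')$. The level lost a factor $p$ only when the index did. Therefore $M\mid N'$, and each prime $p\mid t$ divides $n/(n,N)$. No step changes the character $\chi\chi_{4n}$, so it equals $\chi'\chi_{4t}$. This gives $t\mid\cc$ and $c_{\chi'}\mid4\cc$.
\end{proof}

From now until the end of Section 3, $t$ is squarefree and prime to $N$, and $A\lle B$ means $A\ll(tN)^\eps B$. All $L$-functions are automorphic, taken without their archimedean factor, and have center $1/2$. For cuspidal $\pi$ on $\PGL_2$ one has $L(1/2,\pi)\ge0$ by \cite{Gu}.

\begin{lemma}\label{wald}
Let $F$ run through the newforms of weight $k-1$, character $\chi^2$ and level dividing $N$. Then
\[
\Delta(t;N,\chi)\lle\frac1N\sum_FL(1/2,F\otimes\overline{\omega_t}).
\]
\end{lemma}

\begin{proof}
We regard $\cS(N,\chi)$ as a space of cusp forms on the adelic metaplectic cover of $\SL_2$. It is the orthogonal sum of its intersections $\cS_\sigma$ with the irreducible cuspidal representations $\sigma$ orthogonal to the unary theta series, and each $\cS_\sigma$ is a tensor product of local spaces. Let $\psi$ be the standard additive character. The Whittaker functional $\ell$ for $\psi(t\,\cdot)$ sends $f$ to $a_f(t)e^{-2\pi t}$. It factorizes, so its norm on $\cS_\sigma$ is attained at a pure tensor $\varphi=\otimes\varphi_v$ of unit vectors, $\|\varphi\|=1$. Thus $\cS_\sigma$ contributes $O(N^{-1}e^{4\pi t}|\ell(\varphi)|^2)$ to $\sum_j|a_j(t)|^2$.

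Suppose $\ell(\varphi)\ne0$, and let $\pi$ be the theta lift of $\sigma$ to $\PGL_2$ with respect to $\psi(t\,\cdot)$. By Waldspurger \cite{W1,W2}, $\pi$ determines $\sigma$, and $\pi$ corresponds to $F\otimes\overline{\omega_t}$, where $F$ is the newform underlying the Shimura lift. Define probability measures $\mu_v$ on $\Q_v$ by
\[
(\sigma_v(\mathsf n(x))\varphi_v,\varphi_v)=\int_{\Q_v}\psi_v(x\xi)\,d\mu_v(\xi).
\]
Qiu \cite{Qi} (see also Baruch and Mao \cite{BM}) shows that $\mu_v$ has a smooth density $\rho_v$ on $\Q_v^\times$ and that
\[
|\ell(\varphi)|^2=\frac{L(1/2,\pi)\zeta(2)}{2L(1,\pi,\ad)}\,\rho_\infty(t)\prod_p\frac{L(1,\pi_p,\ad)}{L(1/2,\pi_p)\zeta_p(2)}\,\rho_p(t).
\]
The factors at the unramified primes $p\nmid tN$ equal $1$. Each $\pi_p$ is tempered, so the quotients of local $L$-factors are uniformly bounded. Also $L(1,\pi,\ad)^{-1}\lle1$ by \cite{HL}. At infinity the matrix coefficient is $(1-ix/2)^{-k/2}$, whence $\rho_\infty(t)\ll t^{k/2-1}e^{-4\pi t}$.

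It remains to show that $\rho_p(t)\le8$ for $p\mid tN$. The vector $\varphi_p$ is an eigenvector of the diagonal matrices in $\SL_2(\Z_p)$, so $\rho_p$ is constant on $t(\Z_p^\times)^2$. If $p\mid N$, this set has measure at least $1/8$, and the claim follows. If $p\mid t$, it has measure $(p-1)/2p^2$ and lies in $p\Z_p$. Let $f$ be the form corresponding to $\varphi$. The projection of $f$ to the frequencies divisible by $p$ is $p^{k/4}g(pz)$, with $g$ as in Lemma \ref{Up}. We apply \eqref{eq:angle} at level $pN$, where $\chi_1=\leg\cdot p$, and get $\mu_p(p\Z_p)=\|g\|^2=1/p$. Hence $\rho_p(t)\le3$.
\end{proof}

\section{Proof of Theorem 1}

Put $X=t^{1/2}/N$. We shall prove
\begin{align}
\Delta(t;N,\chi)&\lle t^{1/3},\label{eq:A}\\
\Delta(t;N,\chi)&\lle1+X,\label{eq:B}\\
\Delta(t;N,\chi)&\lle1+X^{5/6}\qquad\text{if }[64,c_\chi^2]\mid N.\label{eq:C}
\end{align}
Let us first deduce the theorem. For arbitrary $N$ and $\chi$ put $I=16[N,c_\chi^2]/N$. If $I\le X$, we use \eqref{eq:raise} and \eqref{eq:C} at level $IN$. If $I>X$, we use \eqref{eq:B}. In both cases
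\begin{equation}\label{eq:D}
\Delta(t;N,\chi)\lle1+X^{5/6}I^{1/6}\ll1+t^{5/12}[N,c_\chi^2]^{1/6}N^{-1}.
\end{equation}
For the triple of Lemma \ref{reduce}, $c_{\chi'}$ divides $4(\cc,M)N'/M$. Therefore
\[
[N',c_{\chi'}^2]\le16(N'/M)^2\,[M,(\cc,M)^2]=16(N'/M)^2MD.
\]
Since $t\le q$ and $N'\ge M$, the bounds \eqref{eq:A}, \eqref{eq:D} and \eqref{eq:B} give the three entries of Theorem \ref{main}.

\subsection{The cubic moment}

For a character $\omega$ modulo $Q$, let $\Pi(Q,\omega)$ be the set of holomorphic cuspidal representations $\pi$ of $\PGL_2$ of weight $k-1$ such that the conductor of $\pi\otimes\omega$ divides $Q$.

\begin{lemma}\label{cubic}
We have $\sum_{\pi\in\Pi(Q,\omega)}L(1/2,\pi)^3\ll Q^{1+\eps}$.
\end{lemma}

\begin{proof}
If $(c_\omega,Q/c_\omega)=1$, this is the holomorphic part of \cite[Theorem 11.1]{GHLN} for fixed weight, with $q_1=c_\omega$, $q_2=Q/c_\omega$ and $\chi_1=\overline\omega$. (The weights $L(1,\pi,\ad)^{-1}$ used there are $\gg Q^{-\eps}$.) In general we cover $\Pi(Q,\omega)$ by such families $\Pi(Q_i,\omega_i)$ with $\sum Q_i\le64Q$, one prime at a time.

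Let $p^a\,\|\,Q$. Write $c(\cdot)$ for conductor exponents, and put $b=c(\omega_p)$ and $b'=c(\omega_p^2)$. If $b=a$, nothing has to be changed at $p$, so let $b<a$.

If $2b'\le a$, then $2b\le a$ for odd $p$, and $2b\le a+6$ for $p=2$. As $c(\pi_p)\le\max(a,2b)$, we may replace the local condition $(p^a,\omega_p)$ by $(p^a,1)$ or $(2^{a+6},1)$, respectively.

If $2b'>a$, then $\pi_p$ is a principal series $\pi(\mu,\mu^{-1})$. Indeed, the conductor exponent of a square-integrable representation is at least twice that of its central character (cf.\ \cite[Proposition 3.4]{Tu}). We have $c(\mu\omega_p)+c(\mu^{-1}\omega_p)\le a$, and by symmetry we may assume $c(\mu\omega_p)\ge b'$. Then $c(\mu^{-1}\omega_p)\le a-b'<b$. Hence $c(\mu)=b$, there are at most $p^{a-b'}$ choices for $\mu$ on $\Z_p^\times$, and $c(\pi_p\otimes\mu)=c(\mu^2)\le b$. We replace $(p^a,\omega_p)$ by these conditions $(p^b,\mu)$. Their moduli add up to at most $p^{a+b-b'}$, which is $p^a$ for odd $p$ and $2^{a+1}$ for $p=2$.
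\end{proof}

The sum in Lemma \ref{wald} has $O(N^{1+\eps})$ terms, all belonging to $\Pi(tN,\omega_t)$. H\"older's inequality gives $\Delta(t;N,\chi)\lle N^{-1}N^{2/3}(tN)^{1/3}$, which is \eqref{eq:A}.

\subsection{Kloosterman sums}

For $N\mid c$ put
\[
K(c)=\sum_{\substack{0<d<c\\(d,c)=1}}\overline\chi(d)\epsilon_d^k\leg cd e\Big(\frac{t(d+\bar d)}c\Big).
\]
The following substitute for the Petersson formula treats $k=3$ like any other weight.

\begin{lemma}\label{bessel}
There is a smooth function $W$, depending only on $k$, with $W(T)=0$ for $T\le1$ and $W^{(j)}(T)\ll_jT^{1/2}$, such that for all multiples $Q$ of $N$
\[
\Delta(t;Q,\chi)\ll1+\frac1t\sum_{Q\mid c}K(c)W(t/c).
\]
The right-hand side is real and nonnegative.
\end{lemma}

\begin{proof}
Fix a smooth $\phi\ge0$ supported in $[1,2]$ with $\int\phi(y)^2y^{-2}dy=1$. Let $\Phi$ be the Poincar\'e series on $\Gamma_0(Q)$ formed from $\phi(ty)e(tx)$ that transforms like $y^{k/4}f$ for $f\in\cS(Q,\chi)$. By unfolding, the inner product of $y^{k/4}f$ with $\Phi$ is a fixed positive multiple of $t^{1-k/4}a_f(t)$. Bessel's inequality gives $\Delta(t;Q,\chi)\ll t^{-1}\int|\Phi|^2$, the integral being over $\Gamma_0(Q)\backslash\Ha$. Unfolding again and substituting $cz+d=\rho e^{i\theta}$, we find $\int|\Phi|^2=t+\sum_{Q\mid c}K(c)W(t/c)$ with
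\[
W(T)=\int_0^\pi\!\!\int_0^\infty\phi(T\rho\sin\theta)\,\phi\Big(\frac{T\sin\theta}\rho\Big)e\big(-T(\rho+\rho^{-1})\cos\theta\big)\frac{e^{-ik\theta/2}\,d\rho\,d\theta}{\rho\sin^2\theta}.
\]
On the support we have $\rho\asymp1$ and $1\le T\sin\theta\le2$. For $T\ge4$ the phase has second derivative of size $T$ in $\rho$, so the $\rho$-integral saves $T^{1/2}$ and $W(T)\ll T^{1/2}$. Differentiation in $T$ leaves an amplitude of the same kind.
\end{proof}

By quadratic reciprocity and the Chinese remainder theorem,
\begin{equation}\label{eq:local}
K(c)=\prod_{p^\beta\|c}K_p\big(t\,\overline{c/p^\beta}\big),\qquad K_p(x)=\sum_{\substack{d\bmod p^\beta\\p\nmid d}}\vartheta_p(d)\,e\Big(\frac{x(d+\bar d)}{p^\beta}\Big).
\end{equation}
Let $\chi^{(p)}$ denote the $p$-part of $\chi$. For odd $p$ we have $\vartheta_p=\overline{\chi^{(p)}}\leg\cdot p^\beta$. The function $\vartheta_2$ is $\overline{\chi^{(2)}}$ times a function of $d$ modulo $8$, which depends only on $\beta$ and on the odd part of $c$ modulo $4$. For $p\nmid N$ the classical estimates give $|K_p|\le2(t,p)^{1/2}p^{\beta/2}$ in \eqref{eq:local}.

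To prove \eqref{eq:B}, write $c=rm$ with $N\mid r\mid N^\infty$ and $(m,N)=1$, and fix $m$ modulo $4$. The factors at $p\mid r$ combine to a sum $K_r(t\bar m)$ of the same shape with modulus $r$. By orthogonality,
\[
\sum_{x\bmod r}|K_r(x)|^2\le r\,\#\{d,d':(d\bar d'-1)(dd'-1)\equiv0\bmod r\}\ll r^{2+\eps}.
\]
Indeed, there are at most $r\tau(r)$ admissible pairs $(d\bar d',dd')$, and each of them determines $d^2$. Lemma \ref{bessel} and the Cauchy--Schwarz inequality show that each $r\le t$ contributes
\[
\lle(tr)^{-1/2}\sum_{\substack{m\le t/r\\(m,N)=1}}(t,m)^{1/2}|K_r(t\bar m)|\lle(tr)^{-1/2}(t/r)^{1/2}(r^2+t)^{1/2}\le1+X.
\]
There are $\lle1$ such $r$, and \eqref{eq:B} follows.

For the rest of this section assume $[64,c_\chi^2]\mid N$.

\begin{lemma}\label{salie}
Write $c=Num$ with $u\mid(tN)^\infty$ and $(m,tN)=1$. Then
\[
K(c)=c^{1/2}\leg mt\sum_{\substack{ss'=Nu,\ ab=m\\(sa,s'b)=1}}\kappa_{s,s'}(m)\,e\Big(\frac{4t\,\overline{s'b}}{sa}-\frac{2t}c\Big),
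\]
where $\kappa_{s,s'}$ has period $8u$ and is $O(\tau(u)u^{1/4})$.
\end{lemma}

\begin{proof}
We write each factor of \eqref{eq:local} as $p^{\beta/2}\sum_\pm\kappa_p^\pm(x)e(\pm2x/p^\beta)$.

For $p\nmid2t$, Sali\'e's evaluation gives $\kappa_p^\pm(x)=\chi^{(p)}(\pm1)\epsilon_{p^\beta}\leg xp^\beta$. The character causes no difficulty. It is trivial if $\beta=1$, and for $\beta\ge2$ it is periodic modulo $p^{\lfloor\beta/2\rfloor}$, so that only $d\equiv\pm1$ to this modulus contribute.

For $p=2$ we have $\beta\ge6$. Averaging over $d\mapsto d(1+2^{\lceil\beta/2\rceil}y)$ leaves the $O(2^{\beta/2})$ terms with $d^2\equiv1\bmod2^{\lfloor\beta/2\rfloor}$. For each of them and a suitable sign, $d+\bar d\mp2\equiv\bar d(d\mp1)^2\equiv0\bmod2^{\beta-3}$. So we may take $\kappa_2^\pm$ bounded and of period $8$.

For $p\mid t$ we take $\kappa_p^-=0$. Then $\kappa_p^+$ has period $p^\beta$, which divides $u$. It vanishes if $\beta=1$ and is bounded by $2p^{1/2}\le2p^{\beta/4}$ otherwise.

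Let $o$ be the part of $c$ prime to $2t$. By the multiplicativity of Gauss sums, the factors $\epsilon_{p^\beta}\leg xp^\beta$ with $p\mid o$ multiply to $\epsilon_o\leg{tc/o}o$. For fixed $u$ this is $\leg mt$ times a function of $m$ modulo $8u$. Finally, a choice of signs is a coprime factorization $c=c_1c_2$, with $c_1=sa$ and $c_2=s'b$. The exponentials multiply to
\[
e\Big(\frac{2t\overline{c_2}}{c_1}-\frac{2t\overline{c_1}}{c_2}\Big)=e\Big(\frac{4t\overline{c_2}}{c_1}-\frac{2t}c\Big)=e\Big(-\frac{4t\overline{c_1}}{c_2}+\frac{2t}c\Big).\qedhere
\]
\end{proof}

\subsection{Kloosterman fractions}

The exponent $5/12$ comes from the third bound of the next lemma. We write $S(m,n;c)$ for the ordinary Kloosterman sum.

\begin{lemma}\label{fractions}
Let $r,s,h\ge1$ and $m\ne0$ be integers with $(r,s)=(h,mrs)=1$. Let $A,B\ge1/2$ and $T\ge1$ satisfy $|m|h\ll TrsAB$, and suppose that all these parameters are bounded by a fixed power of $tN$. Let $g$ be smooth and supported in $[A,2A]\times[B,2B]$, with $A^iB^j\partial_a^i\partial_b^jg\ll T^{i+j}$ for $i+j\le2$. Then
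\[
E=\frac1{AB}\sum_{(sa,rb)=1}g(a,b)\,e\Big(\frac{mh\,\overline{rb}}{sa}\Big)
\]
satisfies
\begin{equation}\label{eq:E12}
E\lle\frac{(m,s)}{sA}+\frac{T(sA)^{1/2}}B,\qquad E\lle\frac{(m,r)}{rB}+\frac{T(rB)^{1/2}}A.
\end{equation}
If $B\le sA$ and $hA\le rB$, then also
\begin{equation}\label{eq:E3}
|E|^2\lle T^3\left(\frac{rs}{AB}+\Big(\frac{(m,rs)\,rs}{hAB}\Big)^{1/2}\right).
\end{equation}
\end{lemma}

\begin{proof}
Poisson summation in $b$ gives
\begin{equation}\label{eq:poisson}
AB\,E=\sum_{(a,r)=1}\frac1{sa}\sum_{\nu\in\Z}\hat g\Big(a,\frac\nu{sa}\Big)S(mh\bar r,\nu;sa),
\end{equation}
where $\hat g(a,\xi)\ll B(1+|\xi|B/T)^{-2}$. We bound the Kloosterman sum by $(mh,sa)$ for $\nu=0$ and by $\tau(sa)(\nu,sa)^{1/2}(sa)^{1/2}$ otherwise. This proves the first bound in \eqref{eq:E12}. The second follows by reciprocity, as $e(mh/rsab)$ can be absorbed into $g$.

\emph{Separating $h$.} If $(m',h,c)=1$, then
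\[
S(m'h,\nu;c)=\sum_{d\mid(h,\nu,c)}d\,S(m',h\nu/d^2;c/d).
\]
To see this, apply the Selberg--Kuznetsov identity $S(x,y;c)=\sum_{d\mid(x,y,c)}d\,S(xy/d^2,1;c/d)$ to both sides. We insert this into \eqref{eq:poisson}, where $d\mid a$ because $(h,s)=1$. Replacing $(a,\nu)$ by $(da,d\nu)$ and reversing the Poisson summation, we obtain
\begin{equation}\label{eq:hecke}
AB\,E=\sum_{dl=h}\ \sum_{0\le j<l}\ \sum_{\substack{a\ge1,\ b\in\Z\\(sa,rb)=1}}g(da,lb+jsa)\,e\Big(\frac{m\,\overline{rb}}{sa}\Big).
\end{equation}

\emph{A Poincar\'e series.} Let $G=\SL_2(\R)$, $\Gamma=\Gamma_0(rs)$, $\Gamma_\infty=\mathsf n(\Z)$ and $Z=rsAB/h$. For $x=\mat{x_1}{x_2}{x_3}{x_4}\in G$ put
\[
F(x)=e(mx_1/x_3)\,g(Ax_3Z^{-1/2},Bx_4Z^{-1/2}).
\]
The matrices $r^{-1/2}\mat{r\alpha}\beta{rsa}{rb}\in G$ with $\alpha,\beta,a,b\in\Z$ form an Atkin--Lehner coset $\Gamma\mathsf w_r=\mathsf w_r\Gamma$. Modulo $\Gamma_\infty$ they correspond to the pairs $(a,b)$ with $(sa,rb)=1$, and $\alpha\equiv\overline{rb}\bmod sa$. Define
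\[
\mathcal F(x)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F(\gamma\mathsf w_rx),
\]
a function on $\Gamma\backslash G$. The innermost sum in \eqref{eq:hecke} equals $\mathcal F(z_j)$, where
\[
z_j=\mathsf n(j/l)\mat{y^{1/2}}00{y^{-1/2}},\qquad y=\frac{dB}{lsA}.
\]

\emph{Its norm.} Let $\mathcal D$ be a monomial of degree $i\le2$ in the three standard left-invariant vector fields. These fields act linearly on $(x_3,x_4)$ and send $x_1/x_3$ to $0$ or $-x_3^{-2}$. Since $|m|\ll TZ$, the function $F_1=T^{-i}\mathcal DF$ is $e(mx_1/x_3)$ times a bounded function of $(x_3,x_4)$ supported in $R=[Z^{1/2},2Z^{1/2}]^2$. With $\xi=x_1/x_3$, Haar measure is $d\xi\,dx_3\,dx_4$. As $\mathsf w_r$ normalizes $\Gamma$, unfolding gives
\[
T^{-2i}\int_{\Gamma\backslash G}|\mathcal D\mathcal F|^2\ll Z+\sum_{\substack{c\ne0\\rs\mid c}}|S(m,m;|c|)|\int_G\Big|F_1(x)F_1\Big(\mat0{-1/c}c0x\Big)\Big|\,dx.
\]
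In the last integral both $(x_3,x_4)$ and $(cx_1,cx_2)$ lie in $R$. This forces $|c|\le3Z$ and $|\xi|\le2/|c|$, so the integral is $O(Z/|c|)$. By Weil's bound,
\begin{equation}\label{eq:norm}
T^{-2i}\int_{\Gamma\backslash G}|\mathcal D\mathcal F|^2\lle Z\Big(1+\frac{(m,rs)^{1/2}Z^{1/2}}{rs}\Big).
\end{equation}

\emph{Its values.} Fix a compact neighborhood $\Omega$ of $1\in G$. Sobolev's inequality on a three-dimensional ball of radius $\asymp1/T$ gives
\[
|\mathcal F(z_j)|^2\ll T^3\sum_{\deg\mathcal D\le2}T^{-2\deg\mathcal D}\int_{z_j\Omega}|\mathcal D\mathcal F|^2 .
\]
We claim that the sets $z_j\Omega$, $0\le j<l$, cover each point $\Gamma x$ only $O(d)$ times. Let $z\in\Ha$ be the image of $x$. If $\gamma x\in z_j\Omega$, then $\operatorname{Im}\gamma z\asymp y$ and $\operatorname{Re}\gamma z=j/l+O(y)$. By \cite[Lemma 2.10]{Iw2}, the first condition leaves $O(1+(rsy)^{-1})$ cosets $\Gamma_\infty\gamma$. For each coset, the second leaves $O(1+ly)$ pairs $(\gamma,j)$. Our assumptions give $rsy\ge1$ and $ly\le d$, and the claim follows. With \eqref{eq:norm} we conclude that
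\[
\Big|\sum_{0\le j<l}\mathcal F(z_j)\Big|^2\le l\sum_{0\le j<l}|\mathcal F(z_j)|^2\lle hT^3Z\Big(1+\frac{(m,rs)^{1/2}Z^{1/2}}{rs}\Big).
\]
Inserting this into \eqref{eq:hecke} proves \eqref{eq:E3}.
\end{proof}

\subsection{Averaging over the level}

It remains to prove \eqref{eq:C}. In view of \eqref{eq:B} we may assume that $t$ is large and $X\ge t^\eps$. Put $P=X^{1/3}$, and let $\mathcal P$ be the set of primes $p\in(P,2P]$ not dividing $tN$, so that $\#\mathcal P\asymp P/\log P$. By \eqref{eq:raise} and Lemma \ref{bessel} at the levels $pN$,
\[
\Delta(t;N,\chi)\lle P+\frac1t\Big|\sum_{p\in\mathcal P}\sum_{pN\mid c}K(c)W(t/c)\Big|.
\]
We insert Lemma \ref{salie}. The prime $p$ divides exactly one of $a$ and $b$. By the last display in the proof of that lemma we may assume that it divides $b$, provided that we allow both signs in the exponential. We write $pb$ for $b$. Then we localize $a$, $b$ and $c$ by smooth partitions of unity $\eta(a/A)$, $\eta(b/B)$ and $\eta(c/C)$, where $0\le\eta\le1$ is supported in $[1,2]$, $A,B\ge1/2$ and $T:=t/C\ge1$. There are $\lle1$ choices for $A,B,C,u,s,s'$ and the sign. Hence
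\begin{equation}\label{eq:toT}
\Delta(t;N,\chi)\lle P+t^{-1/2}\max u^{1/4}|\Sigma|,
\end{equation}
where
\[
\Sigma=\sum_{p\in\mathcal P}\sum_{\substack{(ab,tN)=1\\(a,pb)=1}}\leg{abp}t\kappa(abp)\,\eta\Big(\frac aA\Big)\eta\Big(\frac bB\Big)V\Big(\frac{Nuabp}C\Big)e\Big(\pm\frac{4t\,\overline{s'pb}}{sa}\Big).
\]
Here $ss'=Nu$ and $(s,s')=1$, the function $\kappa$ has period $8u$ and satisfies $|\kappa|\le1$, and
\[
V(x)=(x/T)^{1/2}W(T/x)e(\mp2T/x)\eta(x),\qquad V^{(j)}\ll_jT^j.
\]
Since $t=N^2P^6$, the sum vanishes unless
\begin{equation}\label{eq:AB}
AB\asymp\frac t{TNuP}=\frac{NP^5}{Tu}.
\end{equation}
Put $\Lambda=T^2u^{3/2}$. We shall show that
\begin{equation}\label{eq:goal}
|\Sigma|^2\lle(AB)^2P\Lambda .
\end{equation}
Then \eqref{eq:toT} and \eqref{eq:AB} give $\Delta(t;N,\chi)\lle P+XP^{-1/2}\ll X^{5/6}$, as required. Trivially $\Sigma\ll ABP$, so we may assume $\Lambda\le P$.

\emph{The case $sA\le P$.} Fix $a$ and $p$, and remove the condition $(b,N)=1$ by M\"obius inversion, keeping the condition $(b,sa)=1$. This leaves $\lle1$ sums
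\[
\Sigma_0=\sum_b\leg bt\lambda(b)V_0(b).
\]
Here $|\lambda|\le1$ has period $Q=8usa$, and $V_0$ is supported in $(0,2B]$, is bounded, and has total variation $O(T)$. The Cauchy--Schwarz inequality over the classes modulo $Q$ gives
\[
|\Sigma_0|^2\le Q\sum_{|j|\le2B/Q}\Big|\sum_b\leg{b(b+jQ)}tV_0(b)\overline{V_0(b+jQ)}\Big|.
\]
As $B\ll t$, completion and Weil's bound show that the inner sum is $\lle Tt^{1/2}(jQ,t)^{1/2}$ for $j\ne0$. We have $(Q,t)\le u$ and $Q\le16P^2\ll t^{1/2}$. By \eqref{eq:AB},
\[
\frac{|\Sigma_0|^2}{B^2}\lle\frac{Tu^{1/2}t^{1/2}}B\asymp\frac{\Lambda A}{P^2}\le\frac\Lambda P.
\]
Summing trivially over $a$ and $p$ proves \eqref{eq:goal}.

\emph{The case $sA>P$.} We split $\mathcal P$ into classes modulo $8u$, so that $\kappa$ no longer depends on $p$. We apply the Cauchy--Schwarz inequality in $a$, $b$ and the class, and extend the sum by positivity to all pairs with $(sa,s'b)=1$. Expanding the square yields
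\begin{equation}\label{eq:CS}
|\Sigma|^2\ll u(AB)^2\Big(P+\sum_{\substack{p_1\ne p_2\\p_1\equiv p_2\ (8u)}}|E(p_1,p_2)|\Big).
\end{equation}
Here $E(p_1,p_2)$ is the sum $E$ of Lemma \ref{fractions} with $r=s'p_1p_2$, $mh=\pm4t(p_2-p_1)$ and
\[
g(a,b)=\eta(a/A)\eta(b/B)V(Nuabp_1/C)\overline{V(Nuabp_2/C)}.
\]
To specify $m$ and $h$, write $|p_1-p_2|=8uj$ with $1\le j\le J:=P/u$. Factor $j=j_1h$ with $j_1\mid(tN)^\infty$ and $(h,tN)=1$, so that $|m|=32tuj_1$. Then $h<P$, hence $(h,mrs)=1$. Furthermore
\[
|m|h\ll tP\asymp TrsAB,\qquad(m,rs)\le32uj_1,\qquad\frac{rs}{AB}\asymp\frac{Tu^2}{P^3}.
\]
If $B>sA$, the first bound of \eqref{eq:E12} gives
\[
E\lle uj_1P^{-1}+T(sAB)^{-1/4}.
\]
If $hA>rB$, the second gives
\[
E\lle uj_1P^{-2}+Th^{3/4}(rAB)^{-1/4}.
\]
In both cases the last term is $O(T(Tu)^{1/4}/P)$, by \eqref{eq:AB} and $r>P^2$. In the remaining case \eqref{eq:E3} applies and gives
\[
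|E|^2\lle\frac{T^4u^2}{P^3}+\frac{T^{7/2}u^2j_1}{P^2}\Big(\frac Jj\Big)^{1/2}.
\]
Thus in every case
\[
E(p_1,p_2)\lle\frac\Lambda P\,j_1\Big(\frac Jj\Big)^{1/4}.
\]
Each $j$ arises from $O(P)$ pairs $(p_1,p_2)$, and
\[
\sum_{j\le J}j_1\Big(\frac Jj\Big)^{1/4}\le\sum_{\substack{j_1\mid(tN)^\infty\\j_1\le J}}j_1\sum_{h\le J/j_1}\Big(\frac J{j_1h}\Big)^{1/4}\lle J.
\]
So \eqref{eq:CS} gives $|\Sigma|^2\lle u(AB)^2(P+\Lambda P/u)$. This proves \eqref{eq:goal}, and with it Theorem \ref{main}.\qed

\section{An Application}

\begin{proof}[Proof of Theorem \ref{ternary}]
Let $r(n)$ be the number of integral representations of $n$ by $x^2+y^2+6Pz^2$, and let $r_{\mathrm{gen}}(n)$ be Siegel's weighted average over the genus. We use two facts from the proof of \cite[Theorem 2]{Wai}. First, for $(n,6P)=1$,
\[
r_{\mathrm{gen}}(n)\gg n^{1/2}P^{-1/2}(nP)^{-\delta}\qquad\text{for every }\delta>0.
\]
Second, $f=\sum_m(r(m)-r_{\mathrm{gen}}(m))e(mz)$ lies in $\cS(24P,\chi)$ for $k=3$ and a quadratic character $\chi$, and $\langle f,f\rangle_{24P}\ll P^{1/2+\delta}$. This norm bound is due to Golubeva \cite[Theorem 3]{Go}.

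In Theorem \ref{main} we have $q=t=n/v^2$ and $D\le M=24P$. Since $P\le n$, it follows that
\begin{align*}
\Big|\frac{r(n)}{r_{\mathrm{gen}}(n)}-1\Big|^2&\ll n^{\delta}\,\frac{P^{3/2}}{n^{1/2}}\min\big\{t^{1/3},\ 1+t^{5/12}P^{-2/3}\big\}\\
&=n^\delta\min\left\{\Big(\frac{P^9}{nv^4}\Big)^{1/6},\ \Big(\frac{P^3}n\Big)^{1/2}+\Big(\frac{P^{10}}{nv^{10}}\Big)^{1/12}\right\}
\end{align*}
for every $\delta>0$, with implied constants depending on $\delta$. If $\delta$ is small in terms of $\eps$, the hypothesis makes the right-hand side tend to zero as $n\to\infty$. Hence $r(n)\gg n^{1/4}$ for large $n$. Representations with $xyz=0$ come from binary forms whose discriminant is prime to $n$, so there are only $O(\tau(n))$ of them. Some representation therefore has $xyz\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E.~M. Baruch and Z.~Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. \textbf{17} (2007), 333--384.

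\bibitem{Bl} V.~Blomer, \emph{Uniform bounds for Fourier coefficients of theta-series with arithmetic applications}, Acta Arith. \textbf{114} (2004), 1--21.

\bibitem{BH} V.~Blomer and G.~Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. \textbf{621} (2008), 53--79; addendum, ibid. \textbf{694} (2014), 241--244.

\bibitem{BHM} V.~Blomer, G.~Harcos and P.~Michel, \emph{A Burgess-like subconvex bound for twisted $L$-functions}, with an appendix by Z.~Mao, Forum Math. \textbf{19} (2007), 61--105.

\bibitem{BMi} V.~Blomer and D.~Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. \textbf{25} (2015), 453--516.

\bibitem{Ci} B.~A. Cipra, \emph{On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. \textbf{91} (1983), 49--117.

\bibitem{CI} J.~B. Conrey and H.~Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) \textbf{151} (2000), 1175--1216.

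\bibitem{Du} W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{GHLN} S.~Ganguly, P.~Humphries, Y.~Lin and R.~Nunes, \emph{Strong hybrid subconvexity for twisted selfdual $\mathrm{GL}_3$ $L$-functions}, arXiv:2408.00596.

\bibitem{Go} E.~P. Golubeva, \emph{A bound for the representability of large numbers by ternary quadratic forms and nonhomogeneous Waring equations}, J. Math. Sci. \textbf{157} (2009), 543--552.

\bibitem{GM} L.~Grimmelt and J.~Merikoski, \emph{Weighted averages of $\mathrm{SL}_2(\R)$ automorphic kernel, Part I: non-oscillatory functions}, preprint, 2025.

\bibitem{Gu} J.~Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $\mathrm{GL}(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.

\bibitem{HL} J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. (2) \textbf{140} (1994), 161--181.

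\bibitem{Iw1} H.~Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.

\bibitem{Iw2} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math., vol.~53, Amer. Math. Soc., 2002.

\bibitem{Ne} P.~D. Nelson, \emph{Eisenstein series and the cubic moment for $\mathrm{PGL}(2)$}, arXiv:1911.06310.

\bibitem{PY1} I.~Petrow and M.~P. Young, \emph{A generalized cubic moment and the Petersson formula for newforms}, Math. Ann. \textbf{373} (2019), 287--353.

\bibitem{PY2} I.~Petrow and M.~P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172} (2023), 1879--1960.

\bibitem{Qi} Y.~Qiu, \emph{The Whittaker period formula on metaplectic $\mathrm{SL}_2$}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1083--1117; arXiv:1308.2353.

\bibitem{Sh} G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

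\bibitem{Tu} J.~B. Tunnell, \emph{On the local Langlands conjecture for $\mathrm{GL}(2)$}, Invent. Math. \textbf{46} (1978), 179--200.

\bibitem{Wai} F.~Waibel, \emph{Fourier coefficients of half-integral weight cusp forms and Waring's problem}, Ramanujan J. \textbf{47} (2018), 185--200.

\bibitem{W1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. (9) \textbf{59} (1980), 1--132.

\bibitem{W2} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. (9) \textbf{60} (1981), 375--484.

\end{thebibliography}

\end{document}
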